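\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A short proof of homogenization for semilinear PDEs with Ces\`aro averaged coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahlali, Elouaflin and Pardoux homogenized a semilinear parabolic PDE, and the associated backward stochastic differential equation (BSDE), when the coefficients have only Ces\`aro means in the fast variable. The limiting coefficients may jump across a hyperplane. We derive their results from a one-dimensional occupation estimate and one contraction argument, in which the scale $\eps\in[0,1]$ is treated as a variable. No compactness argument is applied to the BSDE, and the averaging of the forward diffusion is proved along the way. The proof needs no assumption on derivatives of the coefficients, and it gives convergence in the uniform topology rather than the S-topology. We add a comparison principle for the averaged PDE.
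\end{abstract}

\noindent{\bf Key words}: \textit{Homogenization, Ces\`aro means, BSDEs, discontinuous coefficients, $L^p$-viscosity solutions.}

\section{Introduction}

When the coefficients of a PDE oscillate on a small scale $\eps$, one looks for an equation free of $\eps$ which has nearly the same solution. Take for instance
$$\partial_tu=a(x/\eps)\,\partial^2_xu$$
on the line. The associated diffusion lingers where $a$ is small, since its speed measure has density proportional to $\rho(x/\eps)$, where $\rho=1/a$. Quantities integrated along its paths must therefore be averaged with the weight $\rho$.

For periodic coefficients such averages come from an invariant probability measure; see \cite{BLP} for linear equations and \cite{P} for semilinear ones. Khasminskii and Krylov \cite{KK} showed that Ces\`aro means suffice when the fast variable is one-dimensional and has no drift. Write $x=(x_1,x_2)\in\R\times\R^d$, and let
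$$
b=\begin{pmatrix}0\\ b^{(1)}\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\varphi&0\\0&\sigma^{(1)}\end{pmatrix},\qquad
a=\frac12\sigma\sigma^*=\begin{pmatrix}a_{00}&0\\0&a^{(1)}\end{pmatrix},
$$
where $\varphi$, $b^{(1)}$, $\sigma^{(1)}$ are functions of $x$ with values in $\R$, $\R^d$, $\R^{d\times(k-1)}$. A superscript $\eps>0$ on a coefficient means that $x_1$ is replaced by $x_1/\eps$. By \cite{KK}, together with a weak uniqueness theorem of Krylov \cite{K}, the solution of
\begin{equation}\label{sde}
X^\eps_s=x+\int_0^sb^\eps(X^\eps_r)\,dr+\int_0^s\sigma^\eps(X^\eps_r)\,dB_r,\qquad s\ge0,
\end{equation}
converges in law to a diffusion whose coefficients may jump at $x_1=0$.

Bahlali, Elouaflin and Pardoux \cite{BEP} extended this to the BSDE
\begin{equation}\label{bsde}
Y^\eps_s=H(X^\eps_t)+\int_s^tf^\eps(X^\eps_r,Y^\eps_r)\,dr-\int_s^tZ^\eps_r\,dM^\eps_r,\qquad 0\le s\le t,
\end{equation}
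where $M^\eps$ is the stochastic integral in \eqref{sde}, and to the PDE
\begin{equation}\label{pde}
\partial_tv=L^\eps v+f^\eps(x,v),\qquad v(0,\cdot)=H,
\end{equation}
where $L^\eps v=\tr(a^\eps D_x^2v)+b^\eps\cdot D_xv$. Their proof starts from \cite{KK,K} and establishes tightness of the BSDE in the S-topology \cite{J}. It builds a corrector depending on $(x_1,x_2,y)$, estimates its derivatives up to order two, and expands it along $(X^\eps,Y^\eps)$, which produces terms quadratic in $Z^\eps$. The limiting martingale is then identified, and a second compactness argument shows that the limit of the solutions of \eqref{pde} is continuous. The only other published proof we know is in the sequel \cite{BEP2}. It adds Sobolev estimates to this scheme in order to let $f$ depend on $Z$, a case we do not treat.

The purpose of this note is to prove the two theorems of \cite{BEP} without these steps. We give the averaged coefficients the index $\eps=0$ and show that
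\begin{enumerate}
\item integrals $\int_0^\cdot h^\eps(X^\eps_r,U^\eps_r)\,dr$, where $h$ is $a$, $b$ or $f$, pass to the limit whenever $(X^\eps,U^\eps)$ converges in law in the uniform topology;
\item consequently, the integral form of \eqref{pde} can be solved by contraction in a space of functions which are jointly continuous in $(\eps,t,x)$, the value $\eps=0$ included.
\end{enumerate}
The first point, for $a$ and $b$, gives the convergence of $X^\eps$. In the second, continuity of the fixed point at $\eps=0$ is the homogenization of the PDE. The BSDE follows because $Y^\eps_s=v^\eps(t-s,X^\eps_s)$.

The ingredients have precedents. Integrating twice in the fast variable is the idea behind the corrector of \cite{KK}, and Lemma \ref{occ} is a signed form of a standard estimate, see \cite[Lemma 3.1]{PS}. Freezing the slow variables goes back to Khasminskii \cite{Kh}. Proposition \ref{avg} is close to \cite[Lemma 3.5]{KK}, as recalled in \cite{PS}. As in \cite{KL,BEP}, the jump is handled by showing that the limit spends no time on it. Constructing Markovian BSDEs by Picard iteration on functions is classical \cite{EPQ,BR}, and so is passing to the limit through the iterates \cite{BDM}. The simplification comes from the order of the steps. The slow variables are frozen \emph{before} It\^o's formula is used, so nothing is differentiated in $(x_2,y)$. The averaging is done \emph{before} the fixed point is taken, so it is applied only to given continuous functions of $X^\eps$.

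Section 2 fixes the notation and hypotheses, and Section 3 states the theorems. All convergence statements are proved in Section 4. Section 5 deals with viscosity solutions. The textbook results we quote are listed in the Appendix as (T1)--(T5).

\section{Notations and assumptions}

\subsection{Notations}

A function $g(x_1,x_2,y)$ \emph{has Ces\`aro means} if, for each $(x_2,y)$, the quantity $\frac1R\int_0^Rg(\xi,x_2,y)\,d\xi$ has limits $g^+(x_2,y)$ as $R\to+\infty$ and $g^-(x_2,y)$ as $R\to-\infty$. We then put $g^\pm=g^+\1_{\{x_1>0\}}+g^-\1_{\{x_1\le0\}}$. Let $\rho=1/a_{00}$. For $h=a$, $b$ or $f$, set
$$
h^\eps(x,y)=h(x_1/\eps,x_2,y)\quad(0<\eps\le1),\qquad
h^0=\frac{(\rho h)^\pm}{\rho^\pm}.
$$
Set also $\sigma^0=(2a^0)^{1/2}$ and $\rho_\eps=1/a_{00}^\eps$. The \emph{averaged} SDE, BSDE and PDE are \eqref{sde}, \eqref{bsde} and \eqref{pde} with $\eps=0$; the Brownian motion then has dimension $d+1$.

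The horizon $T>0$ is arbitrary. We write $\|\cdot\|$ for the supremum norm on $[0,T]$, and $\Rightarrow$ for convergence in law with respect to it. The usual augmentation of the filtration of $X=(X^1,X^2)$ is denoted by $\F^X$.

\subsection{Assumptions}

The following hold throughout, for some constants $\Lambda,K>0$.
\begin{trivlist}
\item{\bf (A)} The functions $b$ and $\sigma$ are Lipschitz, $a\ge\Lambda I$, $a_{00}\le K$, and $|a|+|b|^2\le K(1+|x_2|^2)$.
\item{\bf (B)} The functions $\rho$, $\rho a$ and $\rho b$ have Ces\`aro means.
\item{\bf (C)} The function $f:\R^{d+1}\times\R\to\R$ is $K$-Lipschitz, $|f|\le K(1+|x_2|+|y|)$, and $\rho f$ has Ces\`aro means. The function $H$ is bounded and continuous.
\end{trivlist}
These are part of the hypotheses of \cite{BEP}. We have dropped the conditions on first and second derivatives and the uniformity of the Ces\`aro limits.

We record three consequences. First, $h^0$ is a limit of averages of $h$ in $x_1$, with positive weights independent of $y$. So the block structure, the inequalities in (A) and (C), and the Lipschitz constant $K$ in $y$ are valid for all $\eps\in[0,1]$. The usual Burkholder and Gronwall estimates then give, for any weak solution of \eqref{sde}, any $q\ge1$ and $r,s\le T$,
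\begin{equation}\label{mom}
\E\|X^\eps\|^q\le C_q(1+|x|)^q,\qquad \E|X^\eps_s-X^\eps_r|^4\le C(1+|x|)^4|s-r|^2,
\end{equation}
with constants independent of $(\eps,x)$.

Second, bounds and Lipschitz constants pass to Ces\`aro means, and $1/K\le\rho\le1/\Lambda$. Hence, for $(x_2,y)$ in a bounded set,
\begin{equation}\label{lip}
\rho_\eps\text{ and }h^\eps\text{ are bounded and Lipschitz in }(x_2,y),\text{ uniformly in }(\eps,x_1).
\end{equation}

Third, if $\eps_n\to\eps$ in $[0,1]$, then for every $(x_1,x_2,y)$,
\begin{equation}\label{weak}
\int_0^{x_1}\big[\rho_{\eps_n}(h^{\eps_n}-h^\eps)\big](\xi,x_2,y)\,d\xi\longrightarrow0 .
\end{equation}
For $\eps>0$ this follows from the continuity of $h$. For $\eps=0$ we may assume $\eps_n>0$. If, say, $x_1>0$, a change of variable shows that the limit is $x_1\big[(\rho h)^+-\rho^+\,(\rho h)^+/\rho^+\big]=0$.

\section{The main results}

We use the notion of solution of \cite{CCKS}, in the form adopted in \cite{BEP}. Fix $p>d+2$.

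\begin{definition}
A continuous function $v$ on $[0,T]\times\R^{d+1}$ is an \emph{$L^p$-viscosity subsolution} of \eqref{pde} if $v(0,\cdot)\le H$ and
$$
\operatorname*{ess\,lim\,inf}_{(t,x)\to(\hat t,\hat x)}\big\{\partial_t\psi-L^\eps\psi-f^\eps(x,v)\big\}\le0
$$
whenever $\psi\in W^{1,2}_{p,\rm loc}$ and $v-\psi$ has a local maximum at $(\hat t,\hat x)$ with $\hat t>0$. For a \emph{supersolution}, reverse both inequalities and use local minima and $\operatorname{ess\,lim\,sup}$. A \emph{solution} has both properties.
\end{definition}

\begin{theorem}\label{th1}
Assume (A), (B), (C), and let $(t,x)\in\R_+\times\R^{d+1}$.
\begin{enumerate}
\item[(i)] For each $\eps\in[0,1]$, equation \eqref{sde} has a weak solution $X^\eps$, unique in law. As $\eps\to0$, $X^\eps$ converges in law to $X^0$ in $C([0,t];\R^{d+1})$.
\item[(ii)] For each $\eps\in[0,1]$, equation \eqref{bsde} has a unique $\F^{X^\eps}$-adapted solution such that $Y^\eps$ is continuous and
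\begin{equation}\label{class}
\E\Big(\sup_{s\le t}|Y^\eps_s|^2+\int_0^t|Z^\eps_r\sigma^\eps(X^\eps_r)|^2dr\Big)<\infty .
\end{equation}
\item[(iii)] As $\eps\to0$, the process $\big(X^\eps_s,Y^\eps_s,\int_s^tZ^\eps_r\,dM^\eps_r\big)_{s\le t}$ converges in law to the process $\big(X^0_s,Y^0_s,\int_s^tZ^0_r\,dM^0_r\big)_{s\le t}$ for the uniform topology, and hence for the S-topology.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Assume (A), (B), (C). For $\eps\in[0,1]$, let $v^\eps(t,x)$ be the value $Y^\eps_0$, which is deterministic, corresponding to $(t,x)$.
\begin{enumerate}
\item[(i)] The function $v^\eps$ is an $L^p$-viscosity solution of \eqref{pde}, and the only one with polynomial growth. In particular this holds for the averaged PDE.
\item[(ii)] As $\eps\to0$, $v^\eps\to v^0$ locally uniformly on $\R_+\times\R^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain the two theorems of \cite[Section 3]{BEP}. We have restored a factor $2$ in $\sigma^0$, which is needed for $X^0$ to have generator $L^0$. In \cite{BEP} the solution of the averaged PDE is singled out by the formula $v=Y_0$. Uniqueness among all solutions of polynomial growth is a stronger statement, and Section \ref{seccomp} serves only to prove it. Some growth condition is necessary, already for the heat equation.
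\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{Averaging along the paths}

\begin{lemma}\label{occ}
Let $X$ be a weak solution of \eqref{sde}, with $\eps\in[0,1]$. For every bounded Borel function $g:\R\to\R$,
$$
\E\Big\|\int_0^\cdot g(X^1_r)\,a^\eps_{00}(X_r)\,dr\Big\|\le4\sqrt{2KT}\;\sup_{\xi\in\R}\Big|\int_0^\xi g\,\Big| .
$$
\end{lemma}

\begin{proof}
Let $G'(\xi)=\int_0^\xi g$, which we may assume bounded. The process $X^1$ is a martingale with $d\langle X^1\rangle_r=2a^\eps_{00}(X_r)\,dr\le2K\,dr$. By It\^o's formula (T1), the integral up to time $s$ equals
$$\big[G(X^1_s)-G(x_1)\big]-\int_0^sG'(X^1_r)\,dX^1_r .$$
The first term is at most $\sup|G'|\,|X^1_s-x_1|$ in absolute value. By Doob's inequality, the supremum norm of each term has mean at most $2\sqrt{2KT}\sup|G'|$.
\end{proof}

\begin{proposition}\label{avg}
Let $(\eps_n,x^n)\to(\eps,x)$ in $[0,1]\times\R^{d+1}$. Let $X^n$ be a weak solution of \eqref{sde} with parameters $(\eps_n,x^n)$, and let $U^n$ be a continuous real process on the same space. If $(X^n,U^n)\Rightarrow(X,U)$, then, with $h=(a,b,f)$,
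$$
\Big(X^n,U^n,\int_0^\cdot h^{\eps_n}(X^n_r,U^n_r)\,dr\Big)\Rightarrow\Big(X,U,\int_0^\cdot h^\eps(X_r,U_r)\,dr\Big).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: on the left, $h^{\eps_n}$ may be replaced by $h^\eps$.} Consider one component of $h$, and put $g_n=\rho_{\eps_n}(h^{\eps_n}-h^\eps)$. For a path $\zeta$ with values in $\R^d\times\R$, let
$$
I_n(\zeta)=\Big\|\int_0^\cdot g_n(X^{1,n}_r,\zeta_r)\,a_{00}^{\eps_n}(X^n_r)\,dr\Big\| .
$$
The error made in the replacement is $I_n(\zeta^n)$, where $\zeta^n=(X^{2,n},U^n)$. Fix $\delta>0$. By tightness, there are a number $R$ and a compact set $\mathcal K$ of continuous paths such that each event $\Omega_n=\{\|X^{1,n}\|\le R,\ \zeta^n\in\mathcal K\}$ has probability at least $1-\delta$.

Suppose first that $\zeta$ is a deterministic constant. The functions $x_1\mapsto\int_0^{x_1}g_n(\xi,\zeta)\,d\xi$ are equi-Lipschitz by \eqref{lip} and tend to $0$ by \eqref{weak}. So they tend to $0$ uniformly on $[-R,R]$. Lemma \ref{occ}, applied to $g_n(\cdot,\zeta)\1_{[-R,R]}$, gives
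\begin{equation}\label{frozen}
\E\big[\1_{\Omega_n}I_n(\zeta)\big]\to0 .
\end{equation}
Summing over the steps, we get \eqref{frozen} for every deterministic step function $\zeta$.

Given $\eta\in(0,1)$, choose finitely many step functions $\zeta_1,\dots,\zeta_m$ such that each path of $\mathcal K$ is uniformly within $\eta$ of one of them. By \eqref{lip},
$$I_n(\zeta^n)\le C\eta+\sum_{j=1}^mI_n(\zeta_j)\quad\text{on }\Omega_n,$$
with $C$ independent of $n$ and $\eta$. Letting $n\to\infty$, then $\eta\to0$, then $\delta\to0$, we find that $I_n(\zeta^n)\to0$ in probability.

\smallskip
\emph{Step 2: passage to the limit with $h^\eps$ fixed.} The function $h^\eps$ is locally bounded, and continuous off $\{x_1=0\}$. By dominated convergence, the map $(X,U)\mapsto\int_0^\cdot h^\eps(X_r,U_r)\,dr$ is continuous at every path such that $X^1_r\ne0$ for almost all $r$. The portmanteau theorem, Fatou's lemma and Lemma \ref{occ} with $g=\1_{(-\delta,\delta)}$ give
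$$
\int_0^T\P(|X^1_r|<\delta)\,dr\le\liminf_n\int_0^T\P(|X^{1,n}_r|<\delta)\,dr\le\frac{4\sqrt{2KT}}{\Lambda}\,\delta
$$
for all $\delta>0$. So almost every path of the limit is a continuity point, and the continuous mapping theorem applies.
\end{proof}

\subsection{The forward equation}

The next proposition contains Theorem \ref{th1}(i). The result is known \cite{KK,K,BEP}, but it now takes only a few lines. For uniqueness we use the classical device of a random time change.

\begin{proposition}\label{fwd}
For each $(\eps,x)\in[0,1]\times\R^{d+1}$, equation \eqref{sde} has a weak solution $X^{\eps,x}$, unique in law. This law depends continuously on $(\eps,x)$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} For $\eps>0$ the coefficients are Lipschitz, and the equation is well posed. Let $(X,B)$ be a weak solution for $\eps=0$. Let $\tau$ be the inverse of $s\mapsto\int_0^sa^0_{00}(X_r)\,dr$, a function whose slope lies in $[\Lambda,K]$. By L\'evy's theorem, $\hat B_u=\int_0^{\tau_u}a^0_{00}(X_r)^{1/2}dB_r$ is a Brownian motion, and $\hat X_u=X_{\tau_u}$ solves
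$$
d\hat X_u=(\rho_0b^0)(\hat X_u)\,du+(2\rho_0a^0)^{1/2}(\hat X_u)\,d\hat B_u .
$$
The first coordinate of this equation reads $\hat X^1=x_1+\sqrt2\,\hat B^1$, so two solutions with the same noise have the same first coordinate. The remaining coefficients are locally Lipschitz in $x_2$, uniformly in $x_1$, by \eqref{lip} and ellipticity. The usual Gronwall argument therefore gives pathwise uniqueness, and (T2) determines the law of $\hat X$. Since $\tau_u=\int_0^u\rho_0(\hat X_r)\,dr$, the law of $X=\hat X\circ\tau^{-1}$ is determined too.

\smallskip
\emph{Existence and continuity.} Let $X^n$ be solutions with parameters $(\eps_n,x^n)\to(\eps,x)$. They are tight in $C(\R_+;\R^{d+1})$ by \eqref{mom}. Let $X$ be the limit of a subsequence. The processes
$$
M^n=X^n-x^n-\int_0^\cdot b^{\eps_n}(X^n_r)\,dr,\qquad M^n(M^n)^*-2\int_0^\cdot a^{\eps_n}(X^n_r)\,dr
$$
are martingales, bounded in $L^2$ on bounded time intervals uniformly in $n$. By Proposition \ref{avg} with $U^n=0$, they converge, jointly with $X^n$, to the same expressions formed with $(\eps,x,X)$. By uniform integrability these limits are martingales in the filtration of $X$. So $X$ is a weak solution with parameters $(\eps,x)$, by (T2). The choice $\eps_n=1/n$ gives existence for $\eps=0$, and uniqueness of the limit gives continuity.
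\end{proof}

\subsection{One fixed point for all scales}

\begin{proposition}\label{fix}
There is a continuous function $(\eps,t,x)\mapsto v^\eps(t,x)$ on $[0,1]\times[0,T]\times\R^{d+1}$ such that $|v^\eps(t,x)|\le C(1+|x|)$ and
\begin{equation}\label{mild}
v^\eps(t,x)=\E\Big[H(X^{\eps,x}_t)+\int_0^tf^\eps\big(X^{\eps,x}_r,v^\eps(t-r,X^{\eps,x}_r)\big)\,dr\Big].
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>0$, let $\mathcal B$ be the Banach space of jointly continuous functions $w^\eps(t,x)$ with
$$|w|_\lambda=\sup_{\eps,t,x}\frac{e^{-\lambda t}|w^\eps(t,x)|}{1+|x|}<\infty .$$
Let $\Phi w$ be the right side of \eqref{mild} with $w$ in place of $v$. For $w\in\mathcal B$, \eqref{mom} gives $|\Phi w|_\lambda<\infty$.

To see that $\Phi w$ is continuous, let $(\eps_n,t_n,x^n)\to(\eps,t,x)$. Put $X^n=X^{\eps_n,x^n}$, $X=X^{\eps,x}$, and
$$U^n_r=w^{\eps_n}\big((t_n-r)\vee0,X^n_r\big),\qquad U_r=w^\eps\big((t-r)\vee0,X_r\big).$$
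Since $w$ is uniformly continuous on compact sets, Proposition \ref{fwd} gives $(X^n,U^n)\Rightarrow(X,U)$. By Proposition \ref{avg},
\begin{equation}\label{triple}
\Big(X^n,U^n,\int_0^\cdot f^{\eps_n}(X^n_r,U^n_r)\,dr\Big)\Rightarrow\Big(X,U,\int_0^\cdot f^\eps(X_r,U_r)\,dr\Big).
\end{equation}
So the random variables under the expectation defining $(\Phi w)^{\eps_n}(t_n,x^n)$ converge in law to the one defining $(\Phi w)^\eps(t,x)$. They are bounded in $L^2$ by \eqref{mom}, so their means converge. Thus $\Phi$ maps $\mathcal B$ into itself.

Finally, for $w,\tilde w\in\mathcal B$,
$$
|(\Phi w-\Phi\tilde w)^\eps(t,x)|\le K|w-\tilde w|_\lambda\int_0^te^{\lambda(t-r)}\,\E(1+|X^{\eps,x}_r|)\,dr\le\frac C\lambda\,e^{\lambda t}(1+|x|)\,|w-\tilde w|_\lambda ,
$$
with $C$ independent of $\lambda$. For $\lambda>C$, the map $\Phi$ is a contraction.
\end{proof}

\subsection{The backward equation}

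\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Take $T\ge t$, and set
\begin{equation}\label{defY}
Y^\eps_s=v^\eps(t-s,X^\eps_s),\qquad N_s=Y^\eps_s+\int_0^sf^\eps(X^\eps_r,Y^\eps_r)\,dr,\qquad s\le t,
\end{equation}
with $v$ from Proposition \ref{fix}. These processes are continuous, their suprema have moments of all orders, and $Y^\eps_t=H(X^\eps_t)$. The Markov property (T3), combined with \eqref{mild} at the point $(t-s,X^\eps_s)$, gives $\E[N_t\mid X^\eps_r,\,r\le s]=N_s$. Being continuous, $N$ is then an $\F^{X^\eps}$-martingale. By (T3), $N=N_0+\int_0^\cdot Z^\eps_r\,dM^\eps_r$ for some predictable $Z^\eps$, and this is \eqref{bsde}. By Burkholder's inequality and ellipticity, $\int_0^t|Z^\eps_r|^2dr$ has moments of all orders. So \eqref{class} holds, even with $\sigma^\eps$ replaced by any matrix function of linear growth.

Let $(Y',Z')$ be another solution with $\E\sup_{s\le t}|Y'_s|^2<\infty$. By the equation, its stochastic integral has a square integrable supremum, so it is a martingale. Conditioning gives
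$$\E|Y^\eps_s-Y'_s|\le K\int_s^t\E|Y^\eps_r-Y'_r|\,dr .$$
Hence $Y'=Y^\eps$. The two stochastic integrals then coincide, and ellipticity gives $Z'=Z^\eps$, $ds\times d\P$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(iii)]
Apply \eqref{triple} with $w=v$, $(t_n,x^n)=(t,x)$ and $\eps_n\to0$. Then $U^n=Y^{\eps_n}$ on $[0,t]$. The process
$$\int_s^tZ^\eps_r\,dM^\eps_r=Y^\eps_t-Y^\eps_s+\int_s^tf^\eps(X^\eps_r,Y^\eps_r)\,dr$$
is a fixed continuous function of the triple in \eqref{triple}, so it converges jointly with that triple. The assertion on the S-topology follows from (T4).
\end{proof}

\section{Proof of Theorem \ref{th2}}

By \eqref{defY}, $Y^\eps_0$ is the function $v^\eps(t,x)$ of Proposition \ref{fix}. Its joint continuity in $(\eps,t,x)$ is assertion (ii). For assertion (i) we fix $\eps\in[0,1]$ and drop it from the notation: in this section $a,b,f,\rho,L,v$ stand for $a^\eps,b^\eps,f^\eps,\rho_\eps,L^\eps,v^\eps$.

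\subsection{The viscosity property}

The argument is the usual one, as in \cite{BEP}. Clearly $v(0,\cdot)=H$. Suppose that $v-\psi$ has a local maximum at $(t,x)$, with $t>0$, where the subsolution inequality fails. Then, for some $\delta\in(0,t)$, this is a maximum over the cylinder $[t-\delta,t]\times\overline B(x,\delta)$, and $\partial_t\psi-L\psi-f(\cdot,v)\ge\delta$ almost everywhere in that cylinder. Start $X$ at $x$, and let $\tau=\delta\wedge\inf\{s:|X_s-x|\ge\delta\}$. Optional stopping for the martingale $N$ of \eqref{defY} and the It\^o--Krylov formula (T1) for $\psi$ give
\begin{align*}
0&\ge\E\,(v-\psi)(t-\tau,X_\tau)-(v-\psi)(t,x)\\
&=\E\int_0^\tau\big[\partial_t\psi-L\psi-f(\cdot,v)\big](t-r,X_r)\,dr\ \ge\ \delta\,\E\tau>0 .
\end{align*}
This contradiction shows that $v$ is a subsolution. Reversing the signs shows that it is a supersolution.

\subsection{Uniqueness}\label{seccomp}

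The following proposition completes the proof. It uses only $C^2$ test functions. For $\eps>0$ it therefore also identifies $v^\eps$ with any classical or ordinary viscosity solution of polynomial growth.

\begin{proposition}
If $u$ is a subsolution and $w$ a supersolution of \eqref{pde}, both of polynomial growth, then $u\le w$.
\end{proposition}

We double the normal and tangential variables at different scales, as is customary for interface problems \cite{BC}. A small convex function of $x_1$ keeps the maximum point off the interface.

\begin{proof}
\emph{Step 1: normalization.} Choose $V(x)=(1+|x|^2)^q$ with $|u|+|w|=o(V)$ at infinity. By (A), $LV\le cV$ for some $c>0$. Let $\lambda=c+K$, write $z=(t,x)$, and put
$$
\beta=\rho b^{(1)},\qquad \Sigma=(\rho a^{(1)})^{1/2},\qquad g(z,y)=\rho(x)\big[\lambda y-e^{-\lambda t}f(x,e^{\lambda t}y)\big].
$$
The function $g$ increases in $y$ at rate at least $c\rho(x)$. The functions $\tilde u=e^{-\lambda t}u$ and $\tilde w=e^{-\lambda t}w$ satisfy the viscosity sub- and supersolution inequalities for
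\begin{equation}\label{norm}
\rho\,\partial_t\tilde v-\beta\cdot D_{x_2}\tilde v-\tr(\Sigma^2D^2_{x_2}\tilde v)+g(z,\tilde v)=\partial^2_{x_1}\tilde v .
\end{equation}
At a point with $x_1=0$, each inequality holds with the coefficients taken from one of the two sides, and we read the coefficients in that way below. In this form the inequalities extend to closures of semijets, since along any sequence one side occurs infinitely often.

Suppose that $u>w$ somewhere. Let $\chi(z)=\gamma\big(V(x)+(T-t)^{-1}\big)$, so that $\partial_t\chi-L\chi\ge-c\chi$. For small $\gamma>0$, the function $\tilde u-\tilde w-\chi$ has a maximum $m>0$. Its maximum points form a compact subset of $(0,T)\times\R^{d+1}$. Let $Q\subset(0,T)\times\R^{d+1}$ be a compact neighbourhood of that set.

\smallskip
\emph{Step 2: doubling.} Let $\kappa_n(x_1)=n^{-1}(x_1^2+n^{-6})^{1/2}$. Then $\kappa_n\to0$ uniformly on $Q$, and
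\begin{equation}\label{kappa}
\kappa_n''\ge0\ \text{ everywhere},\qquad \kappa_n''\ge n^2/3\ \text{ on }[-n^{-3},n^{-3}].
\end{equation}
Let $(z,z')$, which depends on $n$, maximize $(\tilde u-\chi+\kappa_n)(z)-\tilde w(z')-P_n$ over $Q\times Q$, where
$$
2P_n=n|t-t'|^2+n^6|x_1-x_1'|^2+n|x_2-x_2'|^2 .
$$
The maximum is at least $m$, so $P_n$ stays bounded. Along a subsequence, $z$ and $z'$ therefore have a common limit $\hat z$, and
$$m+\limsup P_n\le(\tilde u-\tilde w-\chi)(\hat z)\le m.$$
Thus $\hat z$ is a maximum point, interior to $Q$, and $P_n\to0$. In particular $n|z-z'|^2\to0$, and $|x_1-x_1'|\le n^{-3}$ for large $n$.

Apply (T5) to $\tilde u-\chi+\kappa_n$ and $\tilde w$. Denote by $S_{11},S_{22}$ the $x_1$ and $x_2$ diagonal blocks of $S$, and likewise for $S'$. From \eqref{norm},
\begin{align*}
n\rho(x)(t-t')-n\beta(x)\cdot(x_2-x_2')-\tr(\Sigma(x)^2S_{22})+g(z,\tilde u(z))&\le S_{11}-\kappa_n''(x_1)+c\rho(x)\chi(z),\\
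n\rho(x')(t-t')-n\beta(x')\cdot(x_2-x_2')-\tr(\Sigma(x')^2S'_{22})+g(z',\tilde w(z'))&\ge S'_{11}.
\end{align*}
In \eqref{ishii}, taking $e=e'$ in the $x_1$ direction gives $S_{11}\le S'_{11}$. Taking for $e,e'$ corresponding columns of $\Sigma(x),\Sigma(x')$, viewed as vectors in the $x_2$ directions, and summing gives
$$\tr(\Sigma(x)^2S_{22})-\tr(\Sigma(x')^2S'_{22})\le3n|\Sigma(x)-\Sigma(x')|^2$$
in the Frobenius norm. Put $\theta=|\rho(x)-\rho(x')|+|\beta(x)-\beta(x')|+|\Sigma(x)-\Sigma(x')|$. Subtracting the two viscosity inequalities, we obtain
\begin{equation}\label{key}
\kappa_n''(x_1)\le n|z-z'|\,\theta+3n\theta^2+g(z',\tilde w(z'))-g(z,\tilde u(z))+c\rho(x)\chi(z).
\end{equation}

\emph{Step 3: conclusion.} The coefficients are bounded on $Q$, so the right side of \eqref{key} is $O(n)$. For large $n$, \eqref{kappa} then forces $|x_1|>n^{-3}\ge|x_1-x_1'|$. Hence $x$ and $x'$ lie strictly on the same side of the interface. On each side the coefficients are Lipschitz on bounded sets. So $\theta\le C|z-z'|$, the first two terms on the right of \eqref{key} tend to $0$, and $g(z',\tilde w(z'))-g(z,\tilde w(z))\to0$. Since $\tilde u(z)>\tilde w(z)$ for large $n$, the monotonicity of $g$ yields
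$$0\le-c\rho(x)\,(\tilde u-\tilde w-\chi)(z)+o(1)\le-\frac{cm}K+o(1),$$
which is impossible.
\end{proof}

\appendix
\section{Appendix: classical results used}

In (T1)--(T3), the SDE is $dX=b(X)\,ds+\sigma(X)\,dB$ in $\R^{d+1}$, with arbitrary locally bounded Borel coefficients and a deterministic starting point. We write $M=X-X_0-\int_0^\cdot b(X_r)\,dr$.

\begin{trivlist}
\item{\bf (T1) It\^o's formula.} For a real continuous semimartingale, It\^o's formula holds for every $C^1$ function with Lipschitz derivative \cite[Section 3.7]{KS}. Suppose next that $X$ solves the SDE, that $\sigma\sigma^*$ is uniformly elliptic, and that $\tau$ is the exit time of $(s,X_s)$ from a bounded cylinder. Then, up to $\tau$, the process $(s,X_s)$ spends no time in any given Lebesgue null set. Moreover It\^o's formula holds up to $\tau$ for $\psi\in W^{1,2}_{p,\rm loc}$, $p\ge d+2$, with a stochastic integral of mean zero \cite[Chapter 2, Sections 2 and 10]{K1}.

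\item{\bf (T2) Weak solutions.} Pathwise uniqueness implies uniqueness in law \cite[Proposition 5.3.20]{KS}. If $X$ is a continuous process such that $M$ and $MM^*-\int_0^\cdot\sigma\sigma^*(X_r)\,dr$ are local martingales, then $X$ is a weak solution, possibly on an extended space \cite[Proposition 5.4.6]{KS}.

\item{\bf (T3) Consequences of well-posedness.} Suppose that weak existence and uniqueness in law hold for every starting point. Then the solutions form a Markov family \cite[Theorem 5.4.20]{KS}. Every $\F^X$-local martingale is a constant plus the integral of a predictable process with respect to $M$ \cite[Theorem III.4.29]{JS}.

\item{\bf (T4) The S-topology.} This topology on c\`adl\`ag paths is weaker than the Skorokhod topology, hence weaker than the uniform one \cite{J}. So convergence in law of continuous processes for the uniform topology implies convergence in law for the S-topology.

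\item{\bf (T5) The Crandall--Ishii lemma.} Let $u,w$ be continuous on an open subset of a Euclidean space, and let $\Gamma$ be a positive definite matrix. Suppose that $u(z)-w(z')-\frac12\Gamma(z-z')\cdot(z-z')$ has a local maximum at $(z,z')$. Then there are symmetric matrices $S,S'$ such that $(\Gamma(z-z'),S)\in\overline J^{2,+}u(z)$, $(\Gamma(z-z'),S')\in\overline J^{2,-}w(z')$, and
\begin{equation}\label{ishii}
Se\cdot e-S'e'\cdot e'\le3\,\Gamma(e-e')\cdot(e-e')\qquad\text{for all }e,e'.
\end{equation}
Here $\overline J^{2,\pm}$ are the closures of the second order semijets. This is \cite[Theorem 3.2]{CIL}, with its free parameter equal to the inverse of the largest eigenvalue of $\Gamma$.
\end{trivlist}

\begin{thebibliography}{99}

\bibitem{BEP} K. Bahlali, A. Elouaflin, E. Pardoux, Homogenization of semilinear PDEs with discontinuous averaged coefficients, \emph{Electron. J. Probab.} 14 (2009), 477--499. arXiv:0803.3499.

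\bibitem{BEP2} K. Bahlali, A. Elouaflin, E. Pardoux, Averaging for BSDEs with null recurrent fast component. Application to homogenization in a non periodic media, \emph{Stochastic Process. Appl.} 127 (2017), 1321--1353.

\bibitem{BC} G. Barles, E. Chasseigne, \emph{An illustrated guide of the modern approaches of Hamilton--Jacobi equations and control problems with discontinuities}, arXiv:1812.09197.

\bibitem{BR} A. Barrasso, F. Russo, Martingale driven BSDEs, PDEs and other related deterministic problems, arXiv:1707.07879.

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BDM} P. Briand, B. Delyon, J. M\'emin, On the robustness of backward stochastic differential equations, \emph{Stochastic Process. Appl.} 97 (2002), 229--253.

\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan, A. \'Swi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.

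\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{EPQ} N. El Karoui, S. Peng, M. C. Quenez, Backward stochastic differential equations in finance, \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{J} A. Jakubowski, A non-Skorohod topology on the Skorohod space, \emph{Electron. J. Probab.} 2 (1997), no. 4.

\bibitem{KS} I. Karatzas, S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Kh} R. Z. Khasminskii, On the averaging principle for It\^o stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{KK} R. Khasminskii, N. Krylov, On averaging principle for diffusion processes with null-recurrent fast component, \emph{Stochastic Process. Appl.} 93 (2001), 229--240.

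\bibitem{K1} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{K} N. V. Krylov, On weak uniqueness for some diffusions with discontinuous coefficients, \emph{Stochastic Process. Appl.} 113 (2004), 37--64.

\bibitem{KL} N. V. Krylov, R. Liptser, On diffusion approximation with discontinuous coefficients, \emph{Stochastic Process. Appl.} 102 (2002), 235--264.

\bibitem{PS} Z. Pajor-Gyulai, M. Salins, On dynamical systems perturbed by a null-recurrent motion: the general case, arXiv:1508.05346.

\bibitem{P} E. Pardoux, Homogenization of linear and semilinear second order parabolic PDEs with periodic coefficients: a probabilistic approach, \emph{J. Funct. Anal.} 167 (1999), 498--520.

\end{thebibliography}

\end{document}
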